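# Nonperturbative chiral magnetic effect in three-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral magnetic effect (CME) should move a cloud of ultracold Weyl fermions along an artificial magnetic field. On a lattice, however, the current vanishes in equilibrium, and its nonequilibrium value is known mainly from linear response and from linearized bands. We give a protocol for which the motion can be derived from the full lattice dynamics. A noninteracting Fermi gas is equilibrated in a field $\mathbf B$. Its two valleys, of chirality $\pm\chi$, are then shifted rigidly in energy by a pulse $\pm b_0(\tau)$. We prove that the displacement per lattice site is $(\chi\mathbf B/2\pi^2)\int b_0\,d\tau$, with errors that are exponentially small for weak fields, slow pulses, low temperatures and smooth disorder. The field may have any direction, and the disorder may be strong enough to destroy the Landau levels. For a field along the node separation, the law holds for arbitrary pulses and survives a class of interactions of arbitrary strength.

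## I. Introduction

Optical lattices make it possible to build a topological band structure and change its parameters while the atoms evolve coherently [1]. Artificial magnetic fields and spin-orbit couplings are both available, and a band with a single pair of Weyl points (WPs) has been realized [2]. Such gases are well suited to transport effects that exist only out of equilibrium.

The CME is one of these effects. When WPs of opposite chirality are filled to different chemical potentials $\mu_\pm$, a magnetic field drives the current $(\mu_+-\mu_-)\mathbf B/4\pi^2$. For linear cones this follows from the chiral Landau level [3]. For general bands, kinetic theory gives it to first order in $\mathbf B$ [4].

Zheng, Lin, Zhang, Zhu and Wang [5] designed an optical lattice with WPs at tunable energies $\pm b_0$, and proposed to detect the CME in the center-of-mass (COM) motion. They obtained that motion by inserting a field-theoretic current into the continuity equation. A static energy shift is not sufficient, though. The equilibrium current is zero [6], and the response to a changing magnetic field is the gyrotropic effect, which is not topological [7].

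It is known that a time-dependent shift restores the universal coefficient. This was found in linear response [8], in a scattering approach [9], and for lattice fermions near the continuum limit [10]. Other cold-atom proposals use semiclassical dynamics or superlattice analogs [11]. Floquet schemes obtain a quantized response by adiabatically pumping gapped bands [12]. The anomaly in disordered semimetals has been studied numerically [13]. The closest rigorous result is that of Giuliani, Mastropietro and Porta [14], who proved that weak interactions do not renormalize the anomalous quadratic response of a clean ground state. We are not aware of a result that controls the real-time CME of a gapless lattice gas at finite field, drive amplitude and disorder.

This paper provides such a result, in three parts.

(i) The current carried by each valley has its topological value up to an exponentially small error, and it persists for an exponentially long time (Theorem 1).

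(ii) A slow pulse of the energy shift displaces the cloud by an amount fixed by the pulse area alone, again with exponential accuracy (Theorem 2).

(iii) For a field along the node separation, the current follows any pulse instantaneously and is unchanged by interactions that act within the valleys and conserve their populations (Theorem 3).

The proofs use several established tools: the trace per unit volume [15], the representation of a current by a winding number [16], the Středa formula for winding numbers [17], Agmon-type decay estimates [18], and the complex-time method of adiabatic theory [19]. We derive the estimates we need. The new step is to apply these tools to a single valley of a gapless bulk system.

## II. Weyl Hamiltonian

We set $\hbar$, $k_B$, the lattice constant and the artificial charge to one. Without the energy shift, the Bloch Hamiltonian of Ref. [5] is

$$
h(\mathbf k)=\Big[m_z-2t\sum_{j}\cos k_j\Big]\sigma_z+2\alpha(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y). \tag{1}
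$$

For $2t<m_z<6t$ it has two WPs, at $(0,0,\pm k_W)$ with $\cos k_W=(m_z-4t)/2t$. The planes $k_z=0$ and $k_z=\pi$ are gapped and separate the two valleys.

Our results use only this separation. Let $\mathcal C(\xi)$ be the two slabs in which $k_z$ lies within $\xi$ of $0$ or $\pi$. We make two assumptions.

**(a)** The Hermitian matrix $h(\mathbf k)=\sum_{|\mathbf m|\le R}h_{\mathbf m}e^{i\mathbf m\cdot\mathbf k}$ has finite size and finite hopping range. For some $\Delta>0$ and $0<a<\pi/8$, it has no eigenvalue in $(-\Delta,\Delta)$ on $\mathcal C(4a)$. Its number of negative eigenvalues is the same on both slabs.

**(b)** The potential $V(\mathbf r)$ is a stationary ergodic random function on $\mathbb R^3$ with $|V|\le V_0<\Delta$. Its wave numbers along $z$ lie in $[-\kappa,\kappa]$. Its dependence on $x$ and $y$ is unrestricted, and $V=0$ is allowed.

In a uniform field $\mathbf B$, with kinetic momentum $\boldsymbol\Pi=\mathbf p-\mathbf A$, the one-particle Hamiltonian is

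$$
H=\sum_{\mathbf m}h_{\mathbf m}e^{i\mathbf m\cdot\boldsymbol\Pi}+V. \tag{2}
$$

The flux per plaquette need not be rational. Each term of $H$ changes $\Pi_z$ by at most $\ell$, and our small parameter is $\delta$:

$$
\ell=\kappa+R\sqrt{B_x^2+B_y^2},\qquad \delta=e^{-c/\ell}. \tag{3}
$$

The constant $c>0$ is given in Appendix B, and $\delta=0$ when $\ell=0$.

To label the valleys, take a smooth periodic function $q(k_z)$ with $|q|\le1$, equal to $+1$ on $[a,\pi-a]$ and to $-1$ on $[-\pi+a,-a]$. Define

$$
Q=q(\Pi_z),\qquad G=(1+Q)/2. \tag{4}
$$

The integer $\chi$ denotes the chirality of the valley $0<k_z<\pi$, defined in general by Eq. (C1). For a two-band model $h=\mathbf d\cdot\boldsymbol\sigma$, it is the sum of $\operatorname{sgn}\det(\partial\mathbf d/\partial\mathbf k)$ over the WPs in that valley. Model (1) has $\chi=1$.

We write $\partial_jX=i[X,r_j]$, so that $\boldsymbol\partial H$ is the velocity, and we let $\mathcal T$ be the disorder-averaged trace per site. A state with one-particle density matrix $\rho$ carries the current density $\mathbf J=\mathcal T(\rho\,\boldsymbol\partial H)$. Bloch's theorem reads

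$$
\mathcal T[f(H)\,\boldsymbol\partial H]=0 \tag{5}
$$

for every smooth $f$. It also holds when $H$ contains a static energy shift of the WPs.

Fix an energy $0<\gamma<\Delta-V_0$. All results below hold for $|\mathbf B|\le B_0$ and $\ell\le\ell_0$, where $B_0,\ell_0>0$ depend only on $h,a,\Delta,V_0,\gamma$ and $q$. Constants in $O(\cdot)$ depend on the same data, but not on $\mathbf B$ or $\kappa$. Where relevant, they grow at most polynomially with the duration of the experiment, the inverse temperature, and finitely many derivatives of the distribution functions.

**Theorem 1.** *For every smooth function $\varphi$ supported in $[-\gamma,\gamma]$,*

$$
\mathcal T[G\,\varphi(H)\,\boldsymbol\partial H]=\frac{\chi\mathbf B}{4\pi^2}\int\varphi(E)\,dE+O(\delta). \tag{6}
$$

*Suppose the valleys are filled according to smooth distributions $f_\pm(E)$, both equal to $1$ below $-\gamma$ and to $0$ above $\gamma$ [the state (C5)]. Then the current at time $\tau$ is*

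$$
\mathbf J(\tau)=\frac{\chi\mathbf B}{4\pi^2}\int(f_+-f_-)\,dE+O\big((1+|\tau|)\,\delta\big). \tag{7}
$$

The proof is in Appendices A–C. For Fermi functions the integral is $\mu_+-\mu_-$, apart from thermal tails.

In a clean lattice, band curvature therefore gives no correction to the CME at any order in $\mathbf B$. The disorder amplitude is limited only by the slab gap $\Delta$, so it may far exceed the Landau level spacing. An exponentially small remainder is to be expected, because a transverse field causes tunneling between the WPs [20].

## III. Hamiltonian Engineering

We now create the imbalance in a closed system. First, the gas is brought to equilibrium with the magnetic field already present and with no energy shift. Its state is $f_T(H)$, where $f_T(E)=[e^{(E-\mu)/T}+1]^{-1}$. Second, the Hamiltonian is changed to

$$
K(\tau)=H+b_0(\tau)\,Q,\qquad -\tau_1\le\tau\le\tau_1. \tag{8}
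$$

The laser-assisted tunneling $2\lambda\sin\Pi_z$ of Ref. [5] has this form, with $b_0=2\lambda\sin k_W$ and the profile $\sin k_z/\sin k_W$. The profile in Eq. (4) is instead flat across each valley, which requires additional tunneling terms of longer range along $z$. Their amplitudes are the Fourier coefficients of $q$ and decay faster than any power of the range. Section V treats the unmodified nearest-neighbor profile.

The mechanism can be pictured as follows. The pulse leaves the velocities inside the valleys unchanged, and adds $b_0q'\mathbf e_z$ to the velocity of the filled states in the gapped slabs. A field along $z$ changes the number of those states according to the Středa formula. A transverse field exerts a Lorentz force on them, and they respond with a Hall current. In both cases the current is set by the Chern numbers of the two slabs.

## IV. Observation of CME

The quantity of interest is the total displacement of the atoms per lattice site,

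$$
\mathbf D=\int_{-\tau_1}^{\tau_1}\mathcal T[\rho(\tau)\,\boldsymbol\partial K(\tau)]\,d\tau . \tag{9}
$$

Here $\rho(\tau)$ is the exact solution of $i\dot\rho=[K,\rho]$ with $\rho(-\tau_1)=f_T(H)$. We denote the pulse area by $\Theta=\int_{-\tau_1}^{\tau_1}b_0\,d\tau$.

**Theorem 2.** *Let $b_0(\tau)=b_me^{-\tau^2/2\tau_0^2}$, with $|b_m|\le\gamma/9$ and $\tau_0\le\tau_1$. Let $T>0$ and $|\mu|\le\gamma/4$. Then*

$$
\boxed{\;\mathbf D=\frac{\chi\,\Theta}{2\pi^2}\,\mathbf B+O(\epsilon)\;} \tag{10}
$$

*where*

$$
\epsilon=e^{-c/\ell}+e^{-\gamma\tau_0}+e^{-\gamma/2T}+e^{-\tau_1^2/2\tau_0^2}. \tag{11}
$$

The proof is in Appendix D. The four errors come from intervalley tunneling, excitation across the slab gap, thermal occupation of high-energy states, and truncation of the pulse. The pulse needs to be slow only compared with $1/\gamma$. The Landau level spacing plays no role, and $H$ need not have a spectral gap.

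Equation (10) determines the COM shift in a large box. Both $f_T(H)$ and the propagator can be approximated in norm by finite-range operators, uniformly in the box size. For such operators the walls affect only a layer of fixed thickness. By ergodicity, the COM shift therefore converges almost surely, as the box grows at fixed $\tau_1$, to

$$
\Delta\mathbf r_{\rm COM}=\frac{\mathbf D}{\bar n}=\frac{1}{\bar n}\left[\frac{\chi\Theta\mathbf B}{2\pi^2}+O(\epsilon)\right], \tag{12}
$$

where $\bar n$ is the number of atoms per site. In particular, a pulse of area $\pi$ transports $\chi$ atoms per flux quantum through each cross section. With the WPs at $\pm b_0$, the coefficient $1/2\pi^2$ is twice the one used in Ref. [5].

More can be said when the field is parallel to the node separation.

**Theorem 3.** *Let $\mathbf B=B\mathbf e_z$, let $V$ be independent of $z$, and let $|\mu|\le\gamma/4$. For a pulse of any shape and amplitude,*

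$$
J_z(\tau)=b_0(\tau)\left[\frac{\chi B}{2\pi^2}+O(e^{-\gamma/2T})\right]. \tag{13}
$$

*Moreover, on a finite periodic lattice, add an interaction that involves only modes with $k_z\notin\mathcal C(a)$ and conserves the number of atoms in each valley. If the gas starts in the interacting grand-canonical state, the pulse-induced current is exactly the same as without the interaction.*

The proof is in Appendix E.

## V. Experimental Feasibility

The apparatus of Ref. [5] has $\mathbf B=B\mathbf e_x$ and $q=\sin k_z/\sin k_W$. This profile is not flat, so Theorem 2 does not apply to it. We can nevertheless find its response to first order in $B$. For the clean model (1) and any integrable pulse, Appendix F gives

$$
\lim_{\tau_1\to\infty}\frac{\partial D_x}{\partial B}\bigg|_{B=0}=\frac{\Theta}{2\pi^2}\,\bar q, \tag{14}
$$

where $\bar q$ is the average of $q$ over one thermally broadened Fermi pocket, weighted by Berry flux. For $m_z=4t$, the leading low-energy expansion is

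$$
\bar q\simeq1-\frac{\mu^2+\pi^2T^2/3}{24\,t^2}. \tag{15}
$$

At $\mu=0$ and $T=0.2t$, the correction is about half a percent. The existing laser configuration thus gives the topological coefficient to good accuracy in weak fields, provided the field is applied first and $\lambda$ is pulsed afterward.

The $^{40}$K parameters of Ref. [5] give $t\approx2\pi\times0.4$ kHz. A Gaussian pulse with $b_m=0.2t$ and $\tau_0\approx2.5$ ms then has area $\pi$. At $\bar n=1$ and flux $0.1\pi$ per plaquette, the leading term of Eq. (12) is $0.05$ lattice sites. The signal is small, but it grows linearly with the area and reverses with $b_0$ or $\mathbf B$.

The theorems have limitations. We have not optimized $c$ and $B_0$, so they do not certify a numerical accuracy at this particular flux. They require a flat-bottomed trap much larger than the distance an atom travels during the pulse. They do not cover harmonic confinement, disorder that is rough along $z$, or the full on-site Hubbard interaction.

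## VI. Conclusion

We have derived the chiral magnetic displacement of a lattice Fermi gas from its microscopic dynamics. A rigid pulse of the valley energies moves the cloud by an amount that depends only on the chirality, the field, the filling and the pulse area. All corrections are exponentially small, for any field direction and in the presence of smooth disorder. The COM measurement proposed in Ref. [5] can therefore determine a topological integer once the static energy shift is replaced by a pulse. Extending the result to generic short-range interactions remains open.

## Appendix A: Magnetic Operator Calculus

The operators $W(\mathbf m)=e^{i\mathbf m\cdot\boldsymbol\Pi}$ satisfy

$$
W(\mathbf m)W(\mathbf m')=e^{-i\mathbf B\cdot(\mathbf m\times\mathbf m')/2}\,W(\mathbf m+\mathbf m').
$$

To a smooth matrix function $X(\mathbf k)=\sum X_{\mathbf m}e^{i\mathbf m\cdot\mathbf k}$ we associate the operator $\hat X=\sum X_{\mathbf m}W(\mathbf m)$. Then $\partial_j$ acts as $\partial/\partial k_j$, and $\mathcal T(\hat X)=\int\operatorname{tr}X\,d^3k/(2\pi)^3$.

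Define the product $\star$ by $\hat X\hat Y=\widehat{X\star Y}$. The norms $\|X\|_\nu=\sum(1+|\mathbf m|)^\nu\|X_{\mathbf m}\|$ are submultiplicative for $\star$ and dominate the operator norm. The multiplication rule gives

$$
\|X\star Y-XY\|_\nu\le\tfrac12|\mathbf B|\,\|X\|_{\nu+1}\|Y\|_{\nu+1},\qquad
\frac{\partial(X\star Y)}{\partial B_l}=\frac i2\varepsilon_{lmn}\,\partial_mX\star\partial_nY. \tag{A1}
$$

By Duhamel's formula and Eq. (A1), $\|e^{is\hat h}-\widehat{e^{ish}}\|$ is at most $|\mathbf B|$ times a polynomial in $|s|$. On the bounded spectrum, any smooth $F$ can be written as $F(E)=\int\tilde F(s)e^{isE}ds$ with rapidly decaying $\tilde F$. Hence

$$
F(\hat h)=\widehat{F(h)}+O(|\mathbf B|). \tag{A2}
$$

With disorder, all operators used below remain covariant under magnetic translations. On such operators $\mathcal T$ is cyclic, $\mathcal T(\partial_jX)=0$, and $|\mathcal T(X)|\le N_b\|X\|$, where $N_b$ is the number of bands [15].

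*Chain rule.* Insert

$$
\partial e^{isH}=i\int_0^se^{is'H}(\partial H)e^{i(s-s')H}ds'
$$

into the Fourier representation of $F$. Under the trace, move the last exponential through an operator $Z$ using $\|[Z,e^{isH}]\|\le|s|\,\|[Z,H]\|$. This gives

$$
\mathcal T[Z\,\partial F(H)]=\mathcal T[ZF'(H)\,\partial H]+O(\|[Z,H]\|). \tag{A3}
$$

The case $Z=1$ is Eq. (5).

*Gap in the slabs.* Fix $\gamma<\gamma_1<\gamma_2<\Delta-V_0$. Let $\Gamma(\xi)$ be the spectral projector of $\Pi_z$ (mod $2\pi$) onto $\mathcal C(\xi)$. Take a smooth $\zeta_0(k_z)\in[0,1]$ equal to $1$ on $\mathcal C(3a)$ and to $0$ outside $\mathcal C(4a)$.

By assumption (a), $h^2-\Delta^2\zeta_0^2+\epsilon_0^2$ is positive definite for every $\epsilon_0>0$. It therefore has a smooth Hermitian square root $X$, and Eq. (A1) yields

$$
\hat h^2-\Delta^2\zeta_0(\Pi_z)^2+\epsilon_0^2=\hat X^2+O(|\mathbf B|).
$$

Since $\hat X^2\ge0$, choosing first $\epsilon_0$ and then $B_0$ small gives

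$$
\|H\psi\|\ge\gamma_2\|\psi\|\quad\text{whenever }\psi=\Gamma(3a)\psi. \tag{A4}
$$

## Appendix B: Valley Conservation

Let $P$ be the spectral projector of $H$ onto $[-\gamma_1,\gamma_1]$. Set

$$
\Lambda=V_0+\sum_{\mathbf m}\|h_{\mathbf m}\|,\qquad c=\frac{a}{1+8e\Lambda/(\gamma_2-\gamma_1)}.
$$

**Lemma 1.** $\|\Gamma(2a)P\|\le e\,\delta$.

*Proof.* The operator $W(\mathbf m)$ shifts $\Pi_z$ by $|(\mathbf B\times\mathbf m)_z|\le\ell$. The potential shifts it by at most $\kappa$, as one sees in a gauge with $A_z=0$. Bernstein's inequality gives $|\partial V/\partial z|\le\kappa V_0$. It follows that $\|[H,e^{in\Pi_z}]\|\le|n|\Lambda\ell$ for every integer $n$.

Let $\zeta(k_z)$ equal $1$ on $\mathcal C(\xi)$ and $0$ outside $\mathcal C(\xi+L)$. Choose it so that $\zeta'$ consists of four triangular bumps of base $L$ and area $\pm1$. A triangle is the self-convolution of a box, so the moduli of its Fourier coefficients sum to its height $2/L$. Thus $\sum|n\zeta_n|\le8/L$, and the operator $\zeta=\zeta(\Pi_z)$ satisfies

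$$
\|[H,\zeta]\|\le8\Lambda\ell/L,\qquad [H,\zeta]=[H,\zeta]\,\Gamma(\xi+L+\ell).
$$

Suppose $\xi+L\le3a$. Using Eq. (A4) and $\|\zeta HP\|=\|\zeta P\,HP\|\le\gamma_1\|\zeta P\|$, we find

$$
\gamma_2\|\zeta P\|\le\|H\zeta P\|\le\gamma_1\|\zeta P\|+\frac{8\Lambda\ell}{L}\,\|\Gamma(\xi+L+\ell)P\|.
$$

With $L=8e\Lambda\ell/(\gamma_2-\gamma_1)$, this implies

$$
\|\Gamma(\xi)P\|\le e^{-1}\|\Gamma(\xi+L+\ell)P\|.
$$

Starting from $\xi=2a$, the step can be repeated $\lfloor a/(L+\ell)\rfloor=\lfloor c/\ell\rfloor$ times, which proves the bound. If $\ell=0$, the argument applies with any positive number in place of $\ell$, so the norm vanishes. ∎

Take $\ell_0<a$. Each of the operators $X=[Q,H]$, $Q^2-1$ and $\partial Q$ satisfies $X=X\Gamma(2a)$. Lemma 1 therefore gives

$$
[Q,H]P=O(\delta),\qquad (Q^2-1)P=O(\delta),\qquad(\partial Q)P=O(\delta). \tag{B1}
$$

Call $F$ a *window function* if it is smooth and supported in $[-\gamma_1,\gamma_1]$. Duhamel's formula gives $\|[Q,e^{isH}]P\|\le|s|\,\|[Q,H]P\|$. Hence $[Q,F(H)]P=O(\delta)$, and taking adjoints gives $P[Q,F(H)]=O(\delta)$. The remaining block $(1-P)[Q,F(H)](1-P)$ is zero. Thus

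$$
[Q,F(H)]=O(\delta)\quad\text{for every window function }F. \tag{B2}
$$

## Appendix C: Valley Winding Number

Fix a smooth step $F_0(E)$ that increases from $0$ at $E\le-\gamma$ to $1$ at $E\ge\gamma$, with $F_0-\frac12$ odd. Then $\beta=e^{2\pi iF_0}-1$ is supported in $[-\gamma,\gamma]$. Define

$$
u(\mathbf k)=1+\tfrac12[1+q(k_z)]\,\beta(h(\mathbf k)).
$$

This matrix is unitary, because $q=\pm1$ wherever $\beta(h)\ne0$. The chirality is its winding number,

$$
\chi=\frac1{24\pi^2}\int d^3k\,\varepsilon_{lmn}\operatorname{tr}\big(u^{-1}\partial_lu\;u^{-1}\partial_mu\;u^{-1}\partial_nu\big). \tag{C1}
$$

For $h=\mathbf d\cdot\boldsymbol\sigma$, we have $u=1$ for $-\pi<k_z<0$. For $0<k_z<\pi$,

$$
u=-\exp\big\{2\pi i[F_0(|\mathbf d|)-\tfrac12]\,\mathbf d\cdot\boldsymbol\sigma/|\mathbf d|\big\}.
$$

As a function of $\mathbf d$, this covers $SU(2)$ once with positive orientation. So $\chi$ counts the zeros of $\mathbf d$ in the valley with their signs, as stated in Sec. II.

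For an invertible operator $X$, put $w_j(X)=\mathcal T(X^{-1}\partial_jX)/2\pi i$. Along a smooth path of invertible operators at fixed $\mathbf B$, its derivative is $\mathcal T[\partial_j(X^{-1}\dot X)]/2\pi i=0$. The next lemma is a case of the generalized Středa formula [17].

**Lemma 2.** *For small $|\mathbf B|$, $w_j(\hat u)=\chi B_j/4\pi^2$ exactly.*

*Proof.* By Eq. (A1), $u^\dagger\star u$ and $u\star u^\dagger$ equal $1+O(|\mathbf B|)$ in any fixed norm $\|\cdot\|_\nu$. A Neumann series then gives a $\star$-inverse $v$ of $u$, differentiable in $\mathbf B$ on a small ball.

All products in this proof are $\star$-products. Put $L_j=v\,\partial_ju$. Differentiating $vu=1$ gives $\partial v/\partial B_l=\frac i2\varepsilon_{lmn}L_mL_nv$. Therefore

$$
2\pi i\,\frac{\partial w_j}{\partial B_l}=\frac i2\varepsilon_{lmn}\big[\mathcal T(L_mL_nL_j)+\mathcal T(\partial_mv\;\partial_n\partial_ju)\big].
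$$

The second term vanishes after integration by parts. By cyclicity, the first vanishes unless $j=l$, and

$$
\frac{\partial w_j}{\partial B_l}=\frac{\delta_{jl}}{12\pi}\,\mathcal W(\mathbf B),\qquad\mathcal W=\varepsilon_{lmn}\mathcal T(L_lL_mL_n).
$$

Thus $w_x$ depends only on $B_x$, and so does $\mathcal W=12\pi\,\partial w_x/\partial B_x$. The same argument with $w_y$ shows that $\mathcal W$ depends only on $B_y$. It is therefore constant, and Eq. (C1) gives $\mathcal W(0)=3\chi/\pi$.

At $\mathbf B=0$, $w_j$ is the integral of $\partial_j\operatorname{tr}F_0(h)/(2\pi)^3$ over $0<k_z<\pi$. This vanishes because $\operatorname{tr}F_0(h)$ takes the same constant value on both slabs. ∎

**Proof of Theorem 1.** We write $F$ for $F(H)$ and $\approx$ for equality up to $O(\delta)$. Let $\eta_0\in[0,1]$ be a window function equal to $1$ on $[-\gamma,\gamma]$. By Eq. (B1), the chain rule (A3) has error $O(\delta)$ whenever $Z$ is $G$ times a window function.

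*Step 1: functions with zero integral.* Let $F$ be smooth and supported in $[-\gamma,\gamma]$. Integration by parts gives $\mathcal T(G\,\partial F)=-\mathcal T[(\partial G)F]\approx0$. On the other hand, $F=\eta_0F$, so Eqs. (B2) and (A3) give

$$
\mathcal T(G\,\partial F)\approx\mathcal T(GF\,\partial\eta_0)+\mathcal T(G\eta_0\,\partial F)\approx\mathcal T(GF'\,\partial H),
$$

where we used $F\eta_0'=0$. Hence

$$
\mathcal T(G\,\partial F)\approx\mathcal T(GF'\,\partial H)\approx0. \tag{C2}
$$

Every admissible $\varphi$ can be written as $(\int\varphi)F_0'+F'$ with such an $F$. It remains to treat $\varphi=F_0'$.

*Step 2: the current as a winding number.* Put $\mathcal U=1+G\beta(H)$. Equations (B1) and (B2), together with $|1+\beta|=1$, give $\mathcal U^\dagger\mathcal U\approx\mathcal U\,\mathcal U^\dagger\approx1$. For small $\ell_0$, the operator $\mathcal U$ is therefore invertible, with $\mathcal U^{-1}\approx1+\bar\beta G$. Then

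$$
2\pi i\,w_j(\mathcal U)\approx\mathcal T(G\,\partial_j\beta)+\mathcal T(G\bar\beta\,\partial_j\beta)\approx\mathcal T(G\bar\beta\beta'\,\partial_jH).
$$

Since $\bar\beta\beta'=2\pi iF_0'-\beta'$, Eq. (C2) yields

$$
w_j(\mathcal U)\approx\mathcal T(GF_0'\,\partial_jH). \tag{C3}
$$

*Step 3: deformation.* Scaling $V$ to zero preserves assumption (b), so $\mathcal U$ stays invertible and $w_j$ is unchanged. At $V=0$, Eqs. (A1) and (A2) give $\mathcal U=\hat u+O(|\mathbf B|)$. For small $B_0$, the segment joining these two operators also consists of invertible operators. Lemma 2 then gives

$$
w_j(\mathcal U)=\chi B_j/4\pi^2. \tag{C4}
$$

Equations (C2)–(C4) prove Eq. (6).

*Step 4: lifetime.* The state with valley distributions $0\le f_\pm\le1$ is

$$
\rho=(1-\eta_0^2)f_-+\eta_0Gf_+G\eta_0+\eta_0(1-G)f_-(1-G)\eta_0. \tag{C5}
$$

It satisfies $0\le\rho\le1$. By Eqs. (B1) and (B2), $\rho\approx f_-+G(f_+-f_-)$ and $[H,\rho]\approx0$. Its initial current follows from Eqs. (5) and (6). Finally, $\|\rho(\tau)-\rho\|\le|\tau|\,\|[H,\rho]\|$, which proves Eq. (7). ∎

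## Appendix D: Pulse Dynamics

We prove Theorem 2. In this appendix $\approx$ means equality up to $O(\epsilon)$.

Replace $f_T$ by a smooth $f$ that agrees with it for $|E|\le3\gamma/4$, equals $1$ below $-\gamma$, and equals $0$ above $\gamma$. We can arrange that $|f-f_T|\le e^{-\gamma/2T}$, with derivatives bounded polynomially in $1/T$. This changes $\mathbf D$ by $O(e^{-\gamma/2T})$. From now on $\rho=f(H)$.

*Step 1: variation of the amplitude.* Replace $b_0$ by $sb_0$, with $0\le s\le1$. Let $U(\tau)$ be the propagator starting at $-\tau_1$, and put $U=U(\tau_1)$. The Schrödinger equation gives

$$
\frac{d}{d\tau}\big[iU(\tau)^\dagger\partial U(\tau)\big]=U(\tau)^\dagger(\partial K)U(\tau).
$$

Each component of the displacement is therefore $D(s)=i\mathcal T(\rho\,U^\dagger\partial U)$, and $\|U^\dagger\partial U\|$ grows at most linearly with $\tau_1$. By Eq. (5), $D(0)=0$.

We also have $dU/ds=-iUM$, where

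$$
M=\int_{-\tau_1}^{\tau_1}b_0(\tau)\,U(\tau)^\dagger Q\,U(\tau)\,d\tau.
$$

Differentiating $D(s)$ and integrating by parts gives the exact identity

$$
\frac{dD}{ds}=-\mathcal T(M\,\partial\rho)+\mathcal T\big([M,\rho]\,U^\dagger\partial U\big). \tag{D1}
$$

*Step 2: low energies.* Let $F$ be a window function. By Eqs. (B1) and (B2), both $F$ and $QF$ commute with $K(\tau)$ up to $O(\delta)$. They therefore commute with $U(\tau)$ up to $O(\delta)$ as well. Hence

$$
U(\tau)^\dagger Q\,U(\tau)F\approx U(\tau)^\dagger QF\,U(\tau)\approx QF.
$$

Integrating over the pulse and taking adjoints gives

$$
MF\approx\Theta\,QF\approx FM. \tag{D2}
$$

*Step 3: transitions across the window.* Let $P_>$ and $P_<$ project onto $H>\gamma$ and $H<-\gamma$. Consider the scattering operator of the untruncated pulse,

$$
S[b_0]=\mathrm{Texp}\Big[-is\int_{-\infty}^{\infty}b_0(\tau)\,e^{iH\tau}Qe^{-iH\tau}d\tau\Big].
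$$

For real $\tau'$, it obeys $e^{iH\tau'}S[b_0]e^{-iH\tau'}=S[b_0(\cdot-\tau')]$. Both sides are entire in $\tau'$, since $H$ is bounded and the Dyson series converges locally uniformly. We may therefore set $\tau'=-i\tau_0$. The shifted pulse has

$$
A=\int|b_0(\tau+i\tau_0)|\,d\tau=\sqrt{2\pi e}\,|b_m|\tau_0\le\gamma\tau_0/2.
$$

The Dyson series bounds the shifted $S^{-1}$ by $e^A$, and the shifted $dS/ds$ by $Ae^A$. The Hermitian operator $M_\infty=iS^{-1}dS/ds$ thus satisfies $\|e^{\tau_0H}M_\infty e^{-\tau_0H}\|\le Ae^{2A}$. It follows that

$$
\|P_>M_\infty P_<\|\le Ae^{2A-2\gamma\tau_0}\le Ae^{-\gamma\tau_0}.
$$

By Duhamel's formula, $e^{-iH\tau_1}Me^{iH\tau_1}$ differs from $M_\infty$ by $O(\int_{|\tau|>\tau_1}|b_0|\,d\tau)$. We conclude that

$$
P_>MP_<\approx0,\qquad P_<MP_>\approx0. \tag{D3}
$$

*Step 4: the remainder commutes with the state.* Take a real window function $\eta_1$ equal to $1$ on the support of $\eta_0$, and put $N=M-\Theta Q\eta_1$. By Eqs. (D2) and (B2),

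$$
N\eta_0\approx\eta_0N\approx0. \tag{D4}
$$

Hence $N\approx N'=(1-\eta_0)N(1-\eta_0)$. On the range of $1-\eta_0$ we have $\rho=P_<$ and $1-\rho=P_>$. Therefore

$$
[N',\rho]=P_>N'P_<-P_<N'P_>.
$$

The contribution of $M$ to these blocks is small by Eq. (D3). The contribution of $Q\eta_1$ is small by Eq. (B2), because $\eta_1(1-\eta_0)P_<$ and $\eta_1(1-\eta_0)P_>$ are window functions of $H$. Equation (B2) also gives $[Q\eta_1,\rho]\approx0$. Thus

$$
[N,\rho]\approx0,\qquad[M,\rho]\approx0. \tag{D5}
$$

*Step 5: the remainder carries no displacement.* Put $p=\rho-\rho^2$, so that $p=\eta_0p$ and $Np\approx pN\approx0$. We evaluate $\mathcal T[N(1-2\rho)\,\partial p]$ in two ways.

Using $\partial p=(\partial\eta_0)p+\eta_0\,\partial p$, cyclicity and Eq. (D4) show that it is $O(\epsilon)$. Using instead $\partial p=\partial\rho-\rho\,\partial\rho-(\partial\rho)\rho$ and Eq. (D5), we find

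$$
\mathcal T[N(1-2\rho)\,\partial p]\approx\mathcal T[N(1-2\rho)^2\partial\rho]=\mathcal T[N(1-4p)\,\partial\rho]\approx\mathcal T(N\,\partial\rho).
$$

Therefore $\mathcal T(N\,\partial\rho)\approx0$.

*Step 6: evaluation.* Insert these results into Eq. (D1) and apply Eq. (A3) with $Z=Q\eta_1$:

$$
\frac{d\mathbf D}{ds}\approx-\Theta\,\mathcal T(Q\eta_1\,\boldsymbol\partial\rho)\approx-\Theta\,\mathcal T[Qf'(H)\,\boldsymbol\partial H]\approx\frac{\chi\Theta\mathbf B}{2\pi^2}.
$$

The last step uses $Q=2G-1$, Eqs. (5) and (6), and $\int f'dE=-1$. All estimates are uniform in $s$, so integration from $0$ to $1$ proves Eq. (10). ∎

## Appendix E: Parallel Field

We prove Theorem 3. Here $\ell=0$ and $[Q,H]=0$, so the state $f_T(H)$ is stationary under every pulse. By Eq. (5), $J_z=b_0\,\mathcal T[f_T(H)\,\partial_zQ]$.

Replace $f_T$ by $f$ as in Appendix D. Integration by parts, Eq. (A3) with $Z=Q$, and Theorem 1 with $\delta=0$ then give exactly

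$$
\mathcal T[f(H)\,\partial_zQ]=-\mathcal T[Qf'(H)\,\partial_zH]=\frac{\chi B}{2\pi^2}.
$$

This proves Eq. (13).

For the interacting gas, let $\hat n(k_z)$ count the atoms with momentum $k_z$. The interaction commutes with the many-body operator $\sum q(k_z)\hat n(k_z)$, so the initial state is again stationary. The pulse changes only the current operator, adding $b_0\sum q'(k_z)\hat n(k_z)$.

This sum involves only modes in $\mathcal C(a)$. Neither $H$ nor the interaction couples those modes to the others. The grand-canonical state therefore factorizes, and their occupations keep their noninteracting values. ∎

## Appendix F: Nearest-Neighbor Tunneling

Take model (1) with $V=0$, $\mathbf B=B\mathbf e_x$ and $q=\sin k_z/\sin k_W$. Write $\rho(\tau)=f_T(H)+B\hat\rho_1(\tau)+O(B^2)$ at fixed $\tau_1$ and $T>0$. Expanding the $\star$-product in the equation of motion gives

$$
\dot\rho_1=-i[h,\rho_1]-b_0(\tau)\,q'(k_z)\,\partial_yf_T(h).
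$$

Since $\partial_xQ=0$, the current at this order is $B\int\operatorname{tr}(\rho_1\partial_xh)\,d^3k/(2\pi)^3$.

Let $E_n$ be the band energies, $f_n=f_T(E_n)$, $\omega=E_n-E_{n'}$, and $v^j_{nn'}=\langle n|\partial_jh|n'\rangle$. The intraband contribution is proportional to $q'f_T'\,v^x_{nn}v^y_{nn}$. It is odd in $k_x$ and integrates to zero. Solving for the interband part and integrating over time gives

$$
\frac{\partial D_x}{\partial B}\bigg|_{0}=-\int\!\frac{d^3k}{(2\pi)^3}\,q'\sum_{n\ne n'}\frac{(f_n-f_{n'})\,v^y_{nn'}v^x_{n'n}}{i\omega^2}\int_{-\tau_1}^{\tau_1}\! b_0(\tau)\big[1-e^{-i\omega(\tau_1-\tau)}\big]d\tau .
$$

The momentum integrand is absolutely integrable, and $\omega$ is analytic and nonconstant away from the WPs. The oscillating term therefore vanishes as $\tau_1\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence.

In terms of the Berry curvature $\boldsymbol\Omega_n=i\langle\nabla n|\times|\nabla n\rangle$, the remaining term is

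$$
-\Theta\int\!\frac{d^3k}{(2\pi)^3}\sum_nf_n\,\nabla q\cdot\boldsymbol\Omega_n
=\Theta\int\!\frac{d^3k}{(2\pi)^3}\,q\sum_nf_T'(E_n)\,\nabla E_n\cdot\boldsymbol\Omega_n .
$$

In this integration by parts, the monopole terms of the two bands cancel at each WP. The two valleys contribute equally, which gives Eq. (14) with

$$
\bar q=4\pi^2\int_{0<k_z<\pi}\frac{d^3k}{(2\pi)^3}\,q\sum_nf_T'(E_n)\,\nabla E_n\cdot\boldsymbol\Omega_n .
$$

Near a WP, this weight is $-f_T'(E)\,dE$ times the normalized uniform measure on the direction of $\mathbf d$. For $m_z=4t$ we have $k_W=\pi/2$, so $q\simeq1-(k_z-k_W)^2/2$. To leading order, the angular average of $(k_z-k_W)^2$ is $E^2/12t^2$. The thermal average of $E^2$ is $\mu^2+\pi^2T^2/3$, and Eq. (15) follows.

## References

[1] N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. **91**, 015005 (2019).

[2] Z.-Y. Wang *et al.*, Science **372**, 271 (2021).

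[3] A. Vilenkin, Phys. Rev. D **22**, 3080 (1980); H. B. Nielsen and M. Ninomiya, Phys. Lett. B **130**, 389 (1983); K. Fukushima, D. E. Kharzeev, and H. J. Warringa, Phys. Rev. D **78**, 074033 (2008).

[4] D. T. Son and N. Yamamoto, Phys. Rev. Lett. **109**, 181602 (2012); M. A. Stephanov and Y. Yin, Phys. Rev. Lett. **109**, 162001 (2012).

[5] Z. Zheng, Z. Lin, D.-W. Zhang, S.-L. Zhu, and Z. D. Wang, *Chiral magnetic effect in three-dimensional optical lattices*, arXiv:1911.12502.

[6] M. M. Vazifeh and M. Franz, Phys. Rev. Lett. **111**, 027201 (2013); N. Yamamoto, Phys. Rev. D **92**, 085011 (2015).

[7] J. Ma and D. A. Pesin, Phys. Rev. B **92**, 235205 (2015); S. Zhong, J. E. Moore, and I. Souza, Phys. Rev. Lett. **116**, 077201 (2016).

[8] D. Hou, H. Liu, and H.-c. Ren, J. High Energy Phys. 05 (2011) 046; Y. Chen, S. Wu, and A. A. Burkov, Phys. Rev. B **88**, 125105 (2013).

[9] P. Baireuther, J. A. Hutasoit, J. Tworzydło, and C. W. J. Beenakker, New J. Phys. **18**, 045009 (2016).

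[10] C. Banerjee, M. Lewkowicz, and M. A. Zubkov, arXiv:2206.11819.

[11] T. Hayata and M. Ueda, arXiv:1606.03589; S. Roy, M. Kolodrubetz, N. Goldman, and A. G. Grushin, arXiv:1708.08469; S. Gupta and L. Santos, arXiv:2606.09708.

[12] X.-Q. Sun, M. Xiao, T. Bzdušek, S.-C. Zhang, and S. Fan, Phys. Rev. Lett. **121**, 196401 (2018); S. Higashikawa, M. Nakagawa, and M. Ueda, Phys. Rev. Lett. **123**, 066403 (2019); X.-D. Lin, J. Zhang, and L. Zhang, arXiv:2602.11935.

[13] J. Lee, J. H. Pixley, and J. D. Sau, Phys. Rev. B **98**, 245109 (2018).

[14] A. Giuliani, V. Mastropietro, and M. Porta, Commun. Math. Phys. **384**, 997 (2021).

[15] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[16] J. Kellendonk, T. Richter, and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002).

[17] E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016).

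[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] A. Joye and C.-E. Pfister, Commun. Math. Phys. **140**, 15 (1991); A. Martinez, J. Math. Phys. **35**, 3889 (1994).

[20] C.-K. Chan and P. A. Lee, Phys. Rev. B **96**, 195143 (2017); D. R. Saykin, K. S. Tikhonov, and Ya. I. Rodionov, Phys. Rev. B **97**, 041202(R) (2018).
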